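\documentclass[12pt]{article}
\usepackage{a4wide,amssymb,amsmath}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\def\trdeg{{\rm tr.deg}}
\def\GK{{\rm GK}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\OO{{\cal O}}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}
\def\fn{\mathfrak{n}}

\begin{document}

\title{Transcendence Degree of Subfields of Division Algebras Generated by Polycyclic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

All algebras below are unital algebras over a field $K$ of arbitrary characteristic. Subalgebras and subfields contain $K$, modules are left modules, and $h(G)$ denotes the Hirsch length of a group $G$.

When a division algebra is generated by a group, the abelian subgroups supply some of its subfields. Most subfields are not of this kind, since commuting fractions need not come from commuting group elements. We show that for polycyclic groups the abelian subgroups nevertheless account for the largest transcendence degree.

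{\bf Division algebras of polycyclic groups}. Let $G$ be a torsion-free polycyclic-by-finite group. The group algebra $KG$ is a Noetherian domain \cite{FS,Cl}, so it has a quotient division algebra $K(G)$.

{\it Definition}. Let $a(G)$ be the largest rank of an abelian subgroup of $G$. For a division algebra $D$, let $c(D)$ be the supremum of $\trdeg_K(L)$ over the subfields $L$ of all the matrix algebras $M_r(D)$, $r\geq 1$.

{\it Question}. {\em Does every subfield of $K(G)$ have transcendence degree at most $a(G)$?}

For nilpotent groups a positive answer is a conjecture of Zalesskii; see the work of Lorenz \cite{Lo1,Lo2} on these division algebras. (The attribution is quoted from memory, and no proof depends on it.)

{\bf Known upper bounds}. Amitsur and Small \cite{AS} and Resco \cite{Re} related $c(D)$ to the polynomial and rational extensions of $D$. Resco's comparison with Krull dimension gives $c(K(G))\leq h(G)$. Bounds in terms of growth were found by Bavula \cite{Ba} for simple algebras and by Bell \cite{Be} for Ore domains. The closest result is the theorem of Brookes \cite{Br}: the Krull dimension of a twisted group algebra of $\Z^n$ is the largest rank of a subgroup that spans a commutative subalgebra. Together with Resco's method, it answers the question for nilpotent groups of class at most $2$. We know of no earlier general answer for higher class or for non-nilpotent groups.

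{\bf The exact upper bound}. The answer is positive for all $G$, and it remains so for matrices.

\begin{theorem}\label{main}
Let $G$ be a torsion-free polycyclic-by-finite group, and let $C$ be a commutative subalgebra of $M_r(K(G))$. Then its Gelfand-Kirillov dimension satisfies
$$\GK(C)\leq a(G).$$
In particular, the largest transcendence degree of a subfield of $K(G)$ is $c(K(G))=a(G)$.
\end{theorem}

{\it Example}. Let $E$ be a number field with ring of integers $\OO_E$, let $U$ be a torsion-free subgroup of finite index in $\OO_E^*$, and let $G=\OO_E\rtimes U$. Then $c(K(G))=[E:\Q]$, while $h(G)=[E:\Q]+h(U)$.

{\it Remark}. The analogue for Lie algebras is false. The free nilpotent group of class $2$ on $d$ generators has $a(G)=\binom d2+1$. In characteristic zero, the enveloping algebra of its Lie algebra has a commutative subalgebra of transcendence degree $\binom d2+\lceil d/2\rceil$, see \cite{Ya}. So the theorem cannot be obtained by passing to enveloping algebras.

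The group elements need not be linearly independent over $K$.

\begin{theorem}\label{general}
Let $D$ be generated, as a division algebra, by a polycyclic-by-finite subgroup $G$ of $D^*$. Then $G$ has an abelian subgroup that generates a subfield of $D$ of transcendence degree $c(D)$.
\end{theorem}

Both theorems are proved in Section \ref{final}. We record two consequences.

\begin{corollary}
Let $G$ and $H$ be torsion-free polycyclic-by-finite groups.
\begin{enumerate}
\item If $a(G)>a(H)$, then $K(G)$ embeds in no matrix algebra over $K(H)$.
\item Let $F$ be the centre of $K(G)$. The largest $n$ for which the polynomial ring $K(G)[x_1,\ldots,x_n]$ is primitive is $a(G)-\trdeg_K(F)$.
\end{enumerate}
\end{corollary}

{\it Proof}. Statement 1 is immediate from Theorem \ref{main}. By \cite{AS}, the number in statement 2 is the largest transcendence degree over $F$ of a subfield of a matrix algebra over $K(G)$. Now apply Theorem \ref{main}. $\Box$

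{\bf Descent and contraction}. In Section \ref{descent} a subfield is pushed down a normal series of $G$. At each step, either one of its variables is moved into the base field or the group becomes smaller. The first alternative localizes a bimodule at a commutative subalgebra and regards the result as a module over the enlarged base field. This technique is used in \cite[Sections 2 and 5]{Ba}; compare \cite{Re}. The second alternative is a slope argument, related to the trailing coefficient modules of Brookes and Groves \cite{BG}. This descent settles the nilpotent case (Section \ref{nilpotent}).

In Section \ref{contraction} we study subfields fixed by an automorphism that contracts a family of valuations. The idea of deriving rigidity from the action on valuations goes back to Bergman \cite{Bg}. Dirichlet's unit theorem then completes the proof.

\section{Descent to Normal Subgroups}\label{descent}

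{\bf Twisted group algebras}. Until the proofs of Theorems \ref{main} and \ref{general}, we work in the following setting:
\begin{itemize}
\item $G$ is a polycyclic group, and $Z$ is a central subgroup such that $G/Z$ is poly-(infinite cyclic);
\item $Z$ is identified with a torsion-free subgroup of $K^*$. The case $Z=1$ is allowed.
\end{itemize}
For a subgroup $H\supseteq Z$, consider the factor algebra of $KH$ in which each element of $Z$ equals the corresponding scalar. It is an iterated skew Laurent extension of $K$. Let $D_H$ be its quotient division algebra. We keep this notation when $K$ is replaced by an extension field, and then name the field.

\begin{theorem}\label{core}
$c(D_G)\leq a(G)-h(Z)$.
\end{theorem}

If $N\supseteq Z$ is normal in $G$, then $D_N$ and $G$ generate a crossed product $D_N*(G/N)$. It is an Ore domain with quotient ring $D_G$, and it equals $D_G$ when $G/N$ is finite. So, in proving Theorem \ref{core}, we may replace $G$ by any subgroup of finite index that contains $Z$. For the facts on polycyclic groups and Mal'cev Lie algebras used below, see \cite{Se}.

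\begin{lemma}\label{poly}
Let $D$ be a division algebra. Then $c(D)\geq m$ iff the algebra $P=K[x_1,\ldots,x_m]$ acts faithfully by $D$-linear maps on a finite dimensional $D$-space. In this case the space can be chosen so that the action extends to $K(x_1,\ldots,x_m)$.
\end{lemma}

{\it Proof}. We have ${\rm End}_D(D^r)\simeq M_r(D)^{op}$, which gives one implication. Conversely, take a composition series of the given $D\otimes P$-module. The product of the annihilators in $P$ of the factors is zero, so some factor is faithful over $P$. By Schur's lemma, the nonzero elements of $P$ act invertibly on that factor. $\Box$

{\it Definition}. Let $N\supseteq Z$ be normal in $G$. A {\bf $(G,N)$-module of degree $e$} is a nonzero finite dimensional $D_N$-space $W$ equipped with
\begin{enumerate}
\item an action of $G$ that extends the action of $N\subseteq D_N^*$ and is semilinear, i.e. $\gamma(dw)=(\gamma d\gamma^{-1})\gamma w$ for $\gamma\in G$ and $d\in D_N$;
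\item an action of the $K$-algebra $F=K(x_1,\ldots,x_e)$ by $D_N$-linear maps that commute with $G$.
\end{enumerate}
Thus $c(D_G)\geq m$ iff there is a $(G,G)$-module of degree $m$.

\begin{lemma}\label{induce}
If $G/N\simeq\Z^s$ and there is a $(G,N)$-module $W$ of degree $e$, then $c(D_G)\geq e+s$.
\end{lemma}

{\it Proof}. Let $B=D_N*(G/N)$ and $M=W\otimes K[G/N]$. Let $D_N$ act on the first factor and $G$ act diagonally. Then $M$ is a free $B$-module, with a $D_N$-basis of $W\otimes 1$ as a basis. The algebra $F\otimes K[G/N]$ acts faithfully on $M$ by $B$-linear maps, and hence on $D_G\otimes_BM$. Apply Lemma \ref{poly}. $\Box$

{\bf The index homomorphism}. Let $Z\subseteq N_1\subseteq N$ be normal subgroups of $G$ such that $N/N_1$ is infinite cyclic and central in $G/N_1$. Choose $t\in N$ that generates $N/N_1$, and put
$$D_0=D_{N_1},\qquad B=D_0[t^{\pm1};\sigma],\qquad \OO=D_0[[t;\sigma]],\qquad \widehat D=D_0((t;\sigma)),$$
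where $\sigma$ is conjugation by $t$. The algebra $D_N$ is the quotient ring of $B$, and $\widehat D$ is its $t$-adic completion. Conjugation by $G$ preserves the valuation, so it extends to $\widehat D$.

Let $Y\neq0$ be a finite dimensional $\widehat D$-space with a semilinear action of $G$ extending that of $N$. A {\em lattice} is a finitely generated $\OO$-submodule that spans $Y$. The group $G$ permutes the lattices, and $N_1$ fixes each of them. Fix a lattice $L$ and define
$$\iota(\gamma)={\rm length}(L/L')-{\rm length}(\gamma L/L'),\qquad L'=L\cap\gamma L.$$
Since length is additive and is preserved by $G$, the map $\iota:G\to\Z$ is a homomorphism. It satisfies
\begin{equation}\label{index}
\iota(N_1)=0,\qquad \iota(t)=\dim_{\widehat D}Y>0.
\end{equation}

\begin{lemma}\label{bounded}
If $\delta\in G$ and $\iota(\delta)=0$, then there is $0\neq y\in Y$ such that the set $\{\delta^jy\,|\,j\geq0\}$ lies in a lattice.
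\end{lemma}

{\it Proof}. The sets $L_n=\{y\,|\,\delta^jy\in L \mbox{ for } 0\leq j\leq n\}$ form a descending chain of lattices.

Suppose that $L_n\subseteq tL$ for some $n$. Put $\nu(y)=\max\{i\,|\,y\in t^iL\}$ for $y\neq0$. Since $\delta$ and $t$ commute modulo $N_1$, the inclusion shows that for every $y\neq0$ there is $j$ with $1\leq j\leq n$ and $\nu(\delta^jy)<\nu(y)$. By iteration,
$$\nu(\delta^jy)\leq\nu(y)-\lfloor j/n\rfloor+C\qquad(j\geq0,\ y\neq0)$$
for a constant $C$. Hence $\delta^{-j}L\subseteq tL$ for large $j$. This gives $\iota(\delta^{-j})>0$, a contradiction.

So no $L_n$ lies in $tL$. For each $i\geq 1$, the images of the $L_n$ in the finite length module $L/t^iL$ stabilize to a submodule $M_i$. The maps $M_{i+1}\to M_i$ are onto, and $M_1\neq0$. As $L$ is complete, some $y\in L\setminus tL$ belongs to $L_n+t^iL$ for all $n$ and $i$. Each $L_n$ contains some $t^iL$, so $y\in\bigcap_nL_n$. $\Box$

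\begin{proposition}\label{step}
With $N_1\subseteq N$ as above, suppose that $G/N_1$ is free abelian. Let $W$ be a $(G,N)$-module of degree $e$. Then at least one of the following holds.
\begin{enumerate}
\item $e\geq1$, and there is a $(G,N_1)$-module of degree $e-1$ over a rational function field $K(x)$.
\item There is a subgroup $H\supseteq N_1$ with $h(H)=h(G)-1$, and an $(H,N_1)$-module of degree $e$ over $K$.
\end{enumerate}
\end{proposition}

{\it Proof}. Put $T_0=W$ and
$$T_i=\{w\in T_{i-1}\,|\,\dim_{D_0}D_0[x_i]w<\infty\},\qquad 1\leq i\leq e.$$
Each $T_i$ is a $D_0$-subspace stable under $G$ and $F$. In particular, it is a $B$-submodule.

{\em Case 1: $T_e=0$.} Choose $i$ with $T:=T_{i-1}\neq0$ and $T_i=0$, and put $x=x_i$. Then $T$ is torsion-free over $D_0[x]$. The quotient ring $D_0'$ of $D_0[x]$ is the algebra $D_{N_1}$ over $K(x)$, and $T$ embeds in
$$T'=D_0'\otimes_{D_0[x]}T.$$
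The group $G$ acts semilinearly on $T'$, so $T'$ is a module over $B'=D_0'[t^{\pm1};\sigma]$. The field $F$ also acts, and its element $x$ acts as the scalar $x\in D_0'$.

Let $r=\dim_{D_N}W$ and $0\neq w\in T$. The vectors $w,xw,\ldots,x^rw$ are dependent over $D_N$. Clearing denominators, we see that $w$ is killed by a nonzero element of $B[x]\subseteq B'$. So $B'w$ is finite dimensional over $D_0'$, and the socle $W'$ of the $B'$-module $T'$ is nonzero.

Every nonzero $B'$-submodule of $T'$ meets $T$. Moreover, $W$ contains no direct sum of more than $r$ nonzero $B$-submodules. Hence $W'$ has length at most $r$. Simple $B'$-modules are finite dimensional over $D_0'$, so $W'$ is too. Being the socle, $W'$ is stable under $G$ and $F$. As $F$ is a rational function field in $e-1$ variables over $K(x)$, statement 1 holds.

{\em Case 2: $T_e\neq0$.} By induction on the number of variables, every vector of $T_e$ lies in a finite dimensional $D_0$-subspace of $T_e$ stable under $x_1,\ldots,x_e$. Such a subspace is stable under $F$, because nonzero polynomials act injectively on it, hence bijectively.

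Replace $W$ by $D_NT_e$. Then $W$ is spanned by a finite dimensional $F$-stable $D_0$-subspace $U$, and $\OO U$ is an $F$-stable lattice in $\widehat D\otimes_{D_N}W$. Let $Y$ be a minimal nonzero $\widehat D$-subspace of $\widehat D\otimes_{D_N}W$ stable under $G$ and $F$. Then $L=Y\cap\OO U$ is an $F$-stable lattice in $Y$. Let $H$ be the kernel of the index homomorphism of $Y$. By (\ref{index}), $N_1\subseteq H$ and $h(H)=h(G)-1$.

Let $\delta\in H$. The vectors whose forward $\delta$-orbit lies in a lattice form a $\widehat D$-subspace of $Y$. It is stable under $F$, and also under $G$ since $G/N_1$ is abelian. By Lemma \ref{bounded} it is nonzero, so it equals $Y$. The same holds for $\delta^{-1}$. Therefore $\sum_{j\in\Z}\delta^jL$ is again an $F$-stable lattice.

Apply this operation successively to a finite set of generators of $H$ modulo $N_1$. They commute modulo $N_1$, so the result is a lattice $L'$ stable under $H$ and $F$. Then $tL'$ is also stable under $H$ and $F$, and $L'/tL'$ is an $(H,N_1)$-module of degree $e$. $\Box$

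\begin{corollary}\label{minimal}
Put $m=a(G)-h(Z)+1$, and suppose that $c(D_G)\geq m$. Suppose also that Theorem \ref{core} holds, over every extension field of $K$, for all subgroups $H\supseteq Z$ with $h(H)<h(G)$. Let $N\supseteq Z$ be a normal subgroup with $G/N\simeq\Z^s$. Then $s\leq m$, and there is a $(G,N)$-module of degree $m-s$ over an extension field of $K$.
\end{corollary}

{\it Proof}. Choose subgroups $G=G_0\supset G_1\supset\cdots\supset G_s=N$ with $G/G_i\simeq\Z^i$. There is a $(G,G_0)$-module of degree $m$. Given a $(G,G_i)$-module of degree $m-i$ with $i<s$, apply Proposition \ref{step} to $G_{i+1}\subset G_i$. In its second alternative we would have $H/G_{i+1}\simeq\Z^i$. Lemma \ref{induce} would then give $c(D_H)\geq m>a(H)-h(Z)$, contrary to the hypothesis. So the first alternative holds at every step. $\Box$

\section{Proof of Theorem \ref{core} for Nilpotent Groups}\label{nilpotent}

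Let $G$ be a nilpotent counterexample with $h(G/Z)$ as small as possible, all base fields being allowed. Let $N$ consist of the elements that have a positive power in $[G,G]Z$. Then $G/N\simeq\Z^s$ for some $s$. By Corollary \ref{minimal}, there is a $(G,N)$-module $W$ of degree $m-s\geq0$ over an extension field $K'$.

Suppose that $N\neq Z$. The group $G/Z$ is torsion-free nilpotent, so $N/[N,G]Z$ is infinite. Hence there is a subgroup $N_1\supseteq[N,G]Z$ with $N/N_1\simeq\Z$. Consider the index homomorphism $\iota:G\to\Z$ of $\widehat D\otimes_{D_N}W$. It vanishes on $[G,G]$ and on $Z\subseteq N_1$, hence on $N$. This contradicts (\ref{index}).

Thus $N=Z$, and $W$ is finite dimensional over $D_Z=K'$. No transcendental extension of $K'$ can act on $W$, so $m=s=h(G)-h(Z)$. This means that $a(G)=h(G)-1$. On the other hand, an element of $[G,G]\subseteq Z$ acts on $W$ as a scalar with determinant $1$. It is therefore a root of unity, and so it is trivial. Hence $G$ is abelian and $a(G)=h(G)$, a contradiction. $\Box$

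\section{Subfields Fixed by an Automorphism}\label{contraction}

In this section $N\supseteq Z$ is a nilpotent subgroup with rational Mal'cev Lie algebra $\fn$, and $g$ is an automorphism of $N$ that fixes $Z$ pointwise. Then $g$ acts on $D_N$ and on $\fn$. As before, $F=K(x_1,\ldots,x_e)$.

{\it Definition}. A {\bf $g$-invariant $N$-module of degree $e$} is a nonzero $D_N\otimes F$-module $V$, finite dimensional over $D_N$, that admits an $F$-linear bijection $\varphi:V\to V$ with $\varphi(dw)=g(d)\varphi(w)$ for $d\in D_N$, $w\in V$.

\begin{proposition}\label{hyper}
Suppose that there is a $g$-invariant $N$-module of degree $e$, and that some eigenvalue of $g$ on $\fn$ is not a root of unity. Then there exist
\begin{itemize}
\item an automorphism $g'={\rm Inn}(n)\circ g^j$, where $n\in N$ and $j\geq1$,
\item a $g'$-stable subgroup $N_1\supseteq Z$ of $N$ with $h(N_1)<h(N)$,
\end{itemize}
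for which there is a $g'$-invariant $N_1$-module of degree $e$.
\end{proposition}

{\it Proof}. Let $V$ and $\varphi$ be as in the definition.

{\em Step 1: contracted characters.} The eigenvalues of $g$ on $\fn$ are products of its eigenvalues on $\fn/[\fn,\fn]$. So the $\Q[g]$-module $(N/[N,N]Z)\otimes\Q$ has a simple factor module whose eigenvalues are not roots of unity. Let $A=N/N_1$ be the image of $N$ in it. This is a free abelian group, and $g$ acts on it with determinant $\pm1$. By Kronecker's theorem, $g$ has an eigenvalue on $A$ of absolute value $\rho<1$.

Write $g^*\chi=\chi\circ g$ for $\chi\in{\rm Hom}(A,\R)$. There is a $g^*$-stable subspace $X$ of dimension $1$ or $2$, with a Euclidean norm, on which $g^*=\rho R$ for an isometry $R$. The common kernel in $A\otimes\Q$ of the elements of $X$ is a proper $g$-stable subspace, so it is zero. A real vector space is not a countable union of proper subspaces. Hence $X$ contains injective homomorphisms $A\to\R$.

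{\em Step 2: norms preserved by $F^*$.} Put $D_0=D_{N_1}$, $B=D_0*A$ and $D=D_N$. For $\chi\in X$, let $v_\chi(b)$ be the minimum of $\chi$ on the support of $0\neq b\in B$. Since $B$ is an $A$-graded domain, $v_\chi$ is a valuation, and it extends to $D$. For $d\in D^*$ we have
$$v_\chi(g(d))=v_{g^*\chi}(d),\qquad |v_\chi(d)|\leq C_d\|\chi\|,$$
with $C_d$ independent of $\chi$. Fix a basis $w_1,\ldots,w_r$ of $V$, and put $\nu_\chi(\sum d_iw_i)=\min_iv_\chi(d_i)$. The maps $\varphi$ and $x\in F^*$ are described by invertible matrices over $D$. So there are constants $C$ and $C_x$ such that, for all $\chi\in X$ and $w\neq0$,
\begin{equation}\label{estimate}
|\nu_\chi(\varphi w)-\nu_{g^*\chi}(w)|\leq C\|\chi\|,\qquad
|\nu_\chi(xw)-\nu_\chi(w)|\leq C_x\|\chi\|.
\end{equation}
Put $\chi_j=(g^*)^j\chi$, so that $\|\chi_j\|=\rho^j\|\chi\|$. Define $\mu_\chi(0)=\infty$ and
$$\mu_\chi(w)=\lim_{j\to\infty}\nu_{\chi_j}(\varphi^{-j}w)\qquad(w\neq0).$$
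By (\ref{estimate}), the terms with indices $j$ and $j+1$ differ by at most $C\rho^j\|\chi\|$. So the limit exists, uniformly for $w\neq0$ and for $\chi$ in a bounded set. The function $\mu_\chi$ satisfies the ultrametric inequality, and
$$\mu_\chi(dw)=v_\chi(d)+\mu_\chi(w),\qquad
\mu_\chi(xw)=\mu_\chi(w),\qquad
\mu_\chi(\varphi w)=\mu_{g^*\chi}(w)$$
for $d\in D^*$ and $x\in F^*$. The middle identity follows from the second estimate in (\ref{estimate}), because $x$ commutes with $\varphi$ and $\chi_j\to0$.

We also need the following fact.

$(*)$ {\em If $U\subseteq V$ is a finite dimensional $D_0$-subspace, then the functions $\chi\mapsto\mu_\chi(u)$, $0\neq u\in U$, are equicontinuous on $X$.}

Indeed, fix $j$. The coordinates of the vectors in $\varphi^{-j}U$ lie in a finite dimensional left $D_0$-subspace of $D$. So they have the form $pq^{-1}$, where $q\in B$ is fixed and $p\in B$ has support in a fixed finite set. Hence the functions $\chi\mapsto\nu_{\chi_j}(\varphi^{-j}u)$ have a common Lipschitz constant. Uniform convergence now gives $(*)$.

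{\em Step 3: a finite invariant.} Let $\chi\in X$ be injective. For $\tau\in\R$, the space
$$V_\chi^\tau=\{w\,|\,\mu_\chi(w)\geq\tau\}/\{w\,|\,\mu_\chi(w)>\tau\}$$
is a $D_0\otimes F$-module. Take numbers $\tau_i$ that are distinct modulo $\chi(A)$. For each $i$, take vectors of $V$ whose classes in $V_\chi^{\tau_i}$ are $D_0$-independent. All these vectors together are independent over $B$. To see this, group the terms of a nontrivial $B$-linear combination according to $a\in A$ and $i$. The nonzero parts have the pairwise distinct values $\chi(a)+\tau_i$, so their sum is nonzero. Consequently,
\begin{equation}\label{rank}
\sum_i\dim_{D_0}V_\chi^{\tau_i}\leq r.
\end{equation}

The group $N$ (by conjugation) and the automorphism $g$ act on the isomorphism classes of simple $D_0\otimes F$-modules by twisting, and $g$ permutes the $N$-orbits. Let $\Sigma(\chi)$ be the set of $N$-orbits of the composition factors of all the modules $V_\chi^\tau$.

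An element $n\in N$ with image $a\in A$ maps $V_\chi^\tau$ semilinearly onto $V_\chi^{\tau+\chi(a)}$. So, by (\ref{rank}), the set $\Sigma(\chi)$ is finite, and it is clearly nonempty. The map $\varphi$ sends $V_{g^*\chi}^\tau$ semilinearly onto $V_\chi^\tau$. Also, $\Sigma(\chi)$ does not change when $\chi$ is multiplied by a positive number. Therefore
\begin{equation}\label{twist}
\Sigma(\chi)=g^j\Sigma(R^j\chi)\qquad(j\geq 0).
\end{equation}

{\em Step 4: $\Sigma(\chi)\subseteq\Sigma(\chi')$ for every injective $\chi'\in X$ close enough to $\chi$.} Only finitely many $\tau$ have to be considered, so we fix one with $V_\chi^\tau\neq0$. Choose a $D_0$-subspace $U\subseteq\{w\,|\,\mu_\chi(w)\geq\tau\}$ that maps isomorphically onto $V_\chi^\tau$. Let $\xi_l\in{\rm End}_{D_0}(U)$ correspond to the action of $x_l$ on $V_\chi^\tau$. By considering a basis of $U$, we find $\varepsilon>0$ with
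$$\mu_\chi(x_lu-\xi_lu)\geq\tau+2\varepsilon\qquad(u\in U,\ 1\leq l\leq e).$$
Apply $(*)$ to $U+\sum_lx_lU$. For $\chi'$ close to $\chi$ and all $0\neq u\in U$, it gives
$$\mu_{\chi'}(x_lu)=\mu_{\chi'}(u)<\tau+\varepsilon<\mu_{\chi'}(x_lu-\xi_lu).$$
So the filtration of $U$ defined by $\mu_{\chi'}$ is stable under the maps $\xi_l$. Moreover, its factors embed in modules $V_{\chi'}^{\tau'}$ as $D_0[x_1,\ldots,x_e]$-modules.

In a $D_0\otimes F$-module of finite dimension over $D_0$, every $D_0[x_1,\ldots,x_e]$-submodule is $F$-stable. Every $D_0[x_1,\ldots,x_e]$-homomorphism between such modules is $F$-linear. Hence each composition factor of $V_\chi^\tau$ occurs in some $V_{\chi'}^{\tau'}$.

{\em Step 5: recurrence.} Fix an injective $\chi\in X$. Since $R$ is an isometry, there are $j\geq1$ for which $R^j\chi$ is arbitrarily close to $\chi$. These homomorphisms are injective. By Step 4 and (\ref{twist}), $\Sigma(\chi)\subseteq g^{-j}\Sigma(\chi)$ for some $j\geq 1$. So $g^j$ permutes the finite set $\Sigma(\chi)$, and a positive power of $g$ fixes one of its orbits. Composing that power with a suitable inner automorphism gives $g'$ that fixes the class of a simple module in this orbit. This module is a $g'$-invariant $N_1$-module of degree $e$. $\Box$

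\begin{corollary}\label{fixed}
Suppose that there is a $g$-invariant $N$-module of degree $e$. Then there exist an automorphism $g'={\rm Inn}(n)\circ g^j$, where $n\in N$ and $j\geq1$, and an abelian subalgebra $\fb\subseteq\fn$ with $\dim\fb\geq e+h(Z)$, such that $\fb$ lies in a $g'$-stable subspace on which all eigenvalues of $g'$ are roots of unity.
\end{corollary}

{\it Proof}. Apply Proposition \ref{hyper} as long as possible. The Hirsch length decreases each time, and the new automorphism keeps the stated form. We arrive at a $g'$-stable subgroup $N_0\supseteq Z$ with $c(D_{N_0})\geq e$, such that all eigenvalues of $g'$ on the Lie algebra of $N_0$ are roots of unity. By Section \ref{nilpotent}, $N_0$ has an abelian subgroup of rank at least $e+h(Z)$. Let $\fb$ be its Lie algebra. $\Box$

\section{Units and Abelian Subgroups, Proofs of Theorems \ref{main} and \ref{general}}\label{final}

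The next lemma exchanges commuting automorphisms for commuting elements.

\begin{lemma}\label{units}
Let $\fn$ be a finite dimensional nilpotent Lie algebra over $\Q$. Let $\Lambda\simeq\Z^s$ be a group of semisimple automorphisms of $\fn$ whose eigenvalues are algebraic units and generate a torsion-free group. Then every abelian subalgebra $\fb$ of the fixed algebra $\fn^\Lambda$ lies in an abelian subalgebra of $\fn$ of dimension at least $\dim\fb+s$.
\end{lemma}

{\it Proof}. We use induction on $s$, the case $s=0$ being trivial. Take the last term of the lower central series of $\fn$ on which $\Lambda$ acts nontrivially, and let $\fa$ be a nontrivial simple $\Q\Lambda$-submodule of it. Then $[\fa,\fn]\subseteq\fn^\Lambda$. For $b\in\fb$, the map ${\rm ad}(b):\fa\to\fn^\Lambda$ is $\Lambda$-equivariant, so it is zero. Thus $[\fb,\fa]=0$.

The image of $\Q\Lambda$ in ${\rm End}(\fa)$ is a number field $E$, and $\dim_E\fa=1$. The image $\Lambda_1$ of $\Lambda$ is a torsion-free subgroup of $\OO_E^*$, of rank $s_1\geq1$. We claim that $\fa$ has an abelian subspace $\fa_1$ with $\dim\fa_1\geq s_1$.

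If $[\fa,\fa]=0$, take $\fa_1=\fa$. The claim then follows from Dirichlet's unit theorem.

Otherwise, consider the nonzero forms $\beta:\fa\times\fa\to\Q$ obtained by composing the bracket with linear functionals. Each of them is alternating and $\Lambda$-invariant, hence nondegenerate. Taking adjoints with respect to $\beta$ sends $\lambda\in\Lambda_1$ to $\lambda^{-1}$. So it defines an involution of $E$, which is nontrivial and does not depend on $\beta$. Let $E_0$ be its fixed field, and put $\fa_1=E_0u$ for some $0\neq u\in\fa$. For $p,q\in E_0$,
$$\beta(pu,qu)=\beta(u,pqu)=\beta(qu,pu)=-\beta(pu,qu).$$
So $\fa_1$ is abelian. An element of $\Lambda_1\cap E_0$ equals its own inverse, so this intersection is trivial. Each archimedean place of $E_0$ has at most two extensions to $E$. Dirichlet's theorem therefore gives
$$s_1\leq{\rm rank}\,\OO_E^*-{\rm rank}\,\OO_{E_0}^*\leq[E_0:\Q]=\dim\fa_1.$$
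This proves the claim.

The kernel of $\Lambda\to\Lambda_1$ has rank $s-s_1$ and fixes the abelian subalgebra $\fb\oplus\fa_1$ pointwise. Apply the inductive hypothesis to this kernel and this subalgebra. $\Box$

{\bf Proof of Theorem \ref{core}}.

Let $G$ be a counterexample with $h(G/Z)$ as small as possible, all base fields being allowed. Put $m=a(G)-h(Z)+1$. By Mal'cev's theorem, after passing to a subgroup of finite index we may assume that $[G,G]$ is nilpotent. Let $N\supseteq[G,G]Z$ be the Fitting subgroup, and let $\fn$ be its Lie algebra. If $\gamma\in G$ acts unipotently on $\fn$, then $\langle\gamma,N\rangle$ is nilpotent and normal, so $\gamma\in N$.

Replace $G$ by a subgroup of finite index containing $N$, so that the Zariski closure ${\bf G}$ of its image in ${\rm Aut}(\fn)$ is connected. Then ${\bf G}$ is triangular over $\mathbb{C}$. Let $\lambda_1,\ldots,\lambda_d$ be the diagonal characters. Their values on $G$ are algebraic units, because $G$ preserves the lattice spanned by $\log N$. Shrinking $G$ once more in the same way, we may assume that these values generate a torsion-free group. The common kernel of the $\lambda_i$ in $G$ is $N$, so $G/N\simeq\Z^s$ for some $s$.

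Every $\lambda_i$ that is nontrivial on $G$ has a kernel of infinite index. So we can choose $g\in G$ with $\lambda_i(g)\neq1$ for all such $i$. By Corollary \ref{minimal}, there is a $(G,N)$-module of degree $m-s$ over an extension field. It is a $g$-invariant $N$-module, where $g$ acts on $N$ by conjugation. Corollary \ref{fixed} gives an element $g'\in Ng^j$, $j\geq1$, and an abelian subalgebra $\fb\subseteq\fn$ with
$$\dim\fb\geq m-s+h(Z).$$
The only root of unity that can be an eigenvalue of $g'$ is $1$. Hence $\fb$ is fixed pointwise by the semisimple part $g'_{ss}$ of the action of $g'$.

By the structure theory of connected solvable groups \cite[Sections 10, 18, 19]{Bo}, we have ${\bf G}={\bf U}\rtimes{\bf T}$, where ${\bf U}$ is the unipotent radical and ${\bf T}$ is a maximal torus that is defined over $\Q$ and contains $g'_{ss}$. Let $\Lambda\subseteq{\bf T}(\Q)$ be the image of $G$ under the projection to ${\bf T}$. The projection does not change the $\lambda_i$. So $\Lambda\simeq G/N$, and $\Lambda$ satisfies the hypotheses of Lemma \ref{units}.

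The image of $g'$ in $\Lambda$ is $g'_{ss}$, and $\lambda_i(g')=\lambda_i(g)^j$. By the choice of $g$, the fixed space of $g'_{ss}$ is therefore $\fn^\Lambda$. Lemma \ref{units} now yields an abelian subalgebra of $\fn$ of dimension at least $m+h(Z)=a(G)+1$. It corresponds to an abelian subgroup of $N$ of the same rank, a contradiction. $\Box$

{\bf Proof of Theorem \ref{main}}.

Let $G_1$ be a normal poly-(infinite cyclic) subgroup of finite index in $G$. Then $K(G)$ is finite dimensional over $K(G_1)$. Theorem \ref{core} with $Z=1$ gives $c(K(G))\leq a(G_1)=a(G)$.

The Gelfand-Kirillov dimension of a commutative algebra is the supremum of the numbers of variables of its polynomial subalgebras. So $\GK(C)\leq a(G)$, by Lemma \ref{poly}. An abelian subgroup of rank $a(G)$ generates a subfield of $K(G)$ of that transcendence degree. $\Box$

{\bf Proof of Theorem \ref{general}}.

We use Roseblade's theorem \cite[Theorems C1 and C2]{Ro} in the following form. {\em The group $G$ has a torsion-free subgroup $G_0$ of finite index such that every prime ideal $P$ of $KG_0$ with $G_0\cap(1+P)=1$ is generated by $P\cap KZ$, where $Z$ is the subgroup of elements of $G_0$ that have finitely many conjugates.} The group $Z$ is free abelian of finite rank. We apply the theorem to the kernel $P$ of $KG_0\to D$.

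Choose a subgroup $G_1\supseteq Z$ of finite index in $G_0$ that centralizes $Z$ and has $G_1/Z$ poly-(infinite cyclic). Let $K_1$ be the subfield of $D$ generated by $Z$. Since $P=(P\cap KZ)KG_0$, a transversal for $Z$ in $G_1$ is linearly independent over $K_1$. So the division subalgebra generated by $G_1$ is the algebra $D_{G_1}$ over the field $K_1$.

The algebra $D$ is finite dimensional over $D_{G_1}$. Indeed, let $G_2\subseteq G_1$ be normal of finite index in $G$, and let $D_2$ be the division subalgebra that it generates. Then $\sum_{\gamma\in G}D_2\gamma$ is a domain of finite dimension over $D_2$, so it is a division algebra and equals $D$.

Let $L$ be a subfield of $M_r(D)$. It acts by $D_{G_1}$-linear maps on a finite dimensional $D_{G_1}$-space. Take a simple $D_{G_1}\otimes L$-submodule of this space. In its endomorphism ring, $L$ and $K_1$ generate a field. Theorem \ref{core}, applied over $K_1$, gives
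$$\trdeg_K(L)\leq\trdeg_K(K_1)+a(G_1)-h(Z).$$
Finally, let $A\supseteq Z$ be an abelian subgroup of $G_1$ of rank $a(G_1)$. It generates the field $D_A$, which has transcendence degree $a(G_1)-h(Z)$ over $K_1$. So this field attains the bound. $\Box$

\end{document}
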